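# Tomonaga-Luttinger liquid theory for one-dimensional attractive Fermi gases at all couplings: sharp exponent bounds and dominance of FFLO pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polarized attractive Yang-Gaudin gas is the standard one-dimensional realization of Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) pairing. However, its Tomonaga-Luttinger liquid (TLL) parameters have been controlled analytically only in limiting regimes, and otherwise numerically. In this work, we analyze them for every attraction and every polarization $0<p<1$. We show that the resolvent of the Bethe ansatz equations has a fixed sign pattern, which makes the pair exponent and related TLL parameters monotonic in the Fermi points. We prove that the Fermi points are unique, that both sound velocities are positive, and that every non-oscillating sine-Gordon term is irrelevant. We further prove that the pair exponent obeys the sharp bounds $1<\eta<2$ and decreases strictly as the attraction grows. The pair momentum distribution therefore has a finite cusp, which corrects a published divergence. Finally, we prove that the FFLO operator has a strictly smaller exponent than every other nontrivial bosonic operator throughout the partially polarized phase.

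## I. Introduction

Interacting fermions in one dimension (1D) have no Landau quasiparticles. Their low-energy excitations are sound waves, and their correlations decay with interaction-dependent powers, as described by TLL theory [1]. Since a continuous symmetry cannot be broken, a phase is identified by the correlation that decays most slowly.

The attractive Yang-Gaudin gas [2] is of particular interest. At finite polarization its pair correlation oscillates at the wave number $k_{F\uparrow}-k_{F\downarrow}$, in analogy with the FFLO state [3,4]. Its phase diagram has been measured with ultracold $^6$Li atoms [5]. Recently, Cui *et al.* [6] constructed two-component TLL Hamiltonians for this gas, one for weak binding and one for strong binding. They also studied the sine-Gordon term perturbatively and evaluated the pair correlation at selected parameters. A subsequent paper treats the unpolarized phase [7].

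Several exact results are also available. Building on Refs. [8], Zhao and Liu [9] expressed the effective Hamiltonian at any coupling through the dressed charge matrix, which they computed numerically. Lüscher, Noack and Läuchli [10] concluded from numerical solutions of the Hubbard model that FFLO pairing is the dominant two-particle correlation, followed by the $2k_{F\downarrow}$ density wave. Analytic exponents are known at vanishing polarization [4,11] and at strong coupling [12]. To our knowledge, some basic questions have not been answered analytically for the whole phase. Does the pair susceptibility always diverge? Can a density wave overtake pairing? Can a sine-Gordon term become relevant at a rational polarization?

In this paper, we answer these questions without a small parameter and without numerics. The form of the effective Hamiltonian is that of Ref. [9]. The new results are the inequalities and monotonicity laws obeyed by its parameters. Our method extends to two coupled Fermi seas the positivity arguments developed for the single Fermi sea of the XXZ chain by Yang and Yang [13] and by Dugave, Göhmann and Kozlowski [14].

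The paper is organized as follows. Sec. II introduces the model and the established results that we use. Sec. III treats the effective Hamiltonian, the sine-Gordon terms, the pair correlation function and its competitors. Sec. IV concludes. The longer derivations are in the appendix.

## II. Yang-Gaudin model and dressed charge

We consider spin-1/2 fermions with Hamiltonian

$$H=-\sum_i\frac{\partial^2}{\partial r_i^2}+2c\sum_{i<j}\delta(r_i-r_j),\qquad c<0. \tag{1}$$

We write $n=n_\uparrow+n_\downarrow$, $\gamma=c/n$ and $p=(n_\uparrow-n_\downarrow)/n$. The ground state contains unpaired fermions of density $n_u=n_\uparrow-n_\downarrow$ and bound pairs of density $n_b=n_\downarrow$. In units of $|c|/2$, their rapidities fill $[-Q,Q]$ and $[-B,B]$. We also write $Q_u=Q$ and $Q_b=B$.

Let $P_u,P_b$ denote multiplication by the indicator functions of these intervals. The kernels

$$a(k)=\frac1{\pi(1+k^2)},\qquad a_2(k)=(a*a)(k)=\frac2{\pi(4+k^2)}$$

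act by convolution. The ground-state equations all have the form

$$f_u=g_u-aP_bf_b,\qquad f_b=g_b-aP_uf_u-a_2P_bf_b, \tag{2}$$

which we impose on the whole real line. Let $\xi^u$ and $\xi^b$ be the solutions with sources $g=(1,0)$ and $(0,1)$. Then $\rho=\xi^u+2\xi^b$ is $2\pi$ times the root density, and

$$\nu_\alpha\equiv\frac{2\pi n_\alpha}{|c|}=\frac12\int_{-Q_\alpha}^{Q_\alpha}\rho_\alpha\,dk,\qquad \alpha=u,b. \tag{3}$$

The dressed charge matrix $Z_{\alpha\beta}=\xi^\alpha_\beta(Q_\beta)$ and the Luttinger matrix $K$ are

$$Z=\begin{pmatrix}x&-y\\-z&w\end{pmatrix},\qquad K=ZZ^T,\qquad d=\det Z. \tag{4}$$

We write $K[g]=g^TKg$, $\sigma_u=\rho_u(Q)=x-2z$ and $\sigma_b=\rho_b(B)=2w-y$.

We take the following from the conformal field theory (CFT) analysis of the finite-size spectrum [8,9,12]. Primary operators are labeled by integer vectors $\Delta N$ and $J$ with

$$J_u\equiv\Delta N_u+\Delta N_b,\qquad J_b\equiv\Delta N_u\pmod 2 .$$

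Their equal-time correlations oscillate with wave number $\pi(J_un_u+J_bn_b)$ and decay as $|r|^{-E}$, where

$$E=\tfrac12\,\Delta N^TK^{-1}\Delta N+\tfrac12\,J^TKJ. \tag{5}$$

The scaling dimension is $E/2$, and descendants add positive multiples of 2 to $E$.

The Bethe ansatz ground state and this CFT description are our only physical input. The theorems below are proved from Eq. (2), for all $c<0$ and $0<p<1$.

## III. The spin-imbalanced attractive Fermi gas at arbitrary coupling

### A. Effective Hamiltonian

Define $\phi=(\phi_\uparrow-\phi_\downarrow,\ \phi_\downarrow)$ and $\theta=(\theta_\uparrow,\ \theta_\uparrow+\theta_\downarrow)$, so that $\delta n_\alpha=-\nabla\phi_\alpha/\pi$. With $V=\mathrm{diag}(v_u,v_b)$, the Hamiltonian that reproduces the finite-size spectrum is [9]

$$H=\int\frac{dr}{2\pi}\Big[\nabla\theta^TZVZ^T\nabla\theta+\nabla\phi^T(Z^{-1})^TVZ^{-1}\nabla\phi\Big]. \tag{6}$$

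Its normal modes are the canonically conjugate fields $Z^{-1}\phi$ and $Z^T\theta$.

**Theorem 1.** *The densities determine $Q$ and $B$ uniquely, and both increase strictly with each of $\nu_u,\nu_b$. Moreover,*

$$1<x<2,\qquad 0<y,z,w<1,\qquad 0<\sigma_u<1<\sigma_b<2, \tag{7}$$

*so that $2d=x\sigma_b+y\sigma_u>1$. The sound velocities are positive and equal*

$$v_u=\frac{2\pi(wn_u+yn_b)}{d\,\sigma_u},\qquad v_b=\frac{2\pi(zn_u+xn_b)}{d\,\sigma_b}. \tag{8}$$

The proof is given in Appendices A and B. Equation (8) is the two-component form of the familiar Galilean relation between velocity and Luttinger parameter [1].

The off-diagonal entries of the two matrices in Eq. (6) are $-(v_uxz+v_byw)<0$ and $(v_uyw+v_bxz)/d^2>0$. Hence the densities of pairs and unpaired fermions are coupled at every finite $\gamma$. The decoupled strong-binding Hamiltonian of Ref. [6] is recovered as $|\gamma|\to\infty$.

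### B. Flow equations and sine-Gordon terms

Our main tool is the dependence of $Z$ on the Fermi points. For a constant source $g$, let $(F_u,F_b)=g^TZ$ be the values of the solution at $Q$ and $B$. Appendix B shows that

$$\begin{aligned}\partial_QF_u&=2A_uF_u+(C-A)F_b,&\partial_QF_b&=-(C+A)F_u,\\ \partial_BF_b&=-2A_bF_b+(C-A)F_u,&\partial_BF_u&=-(C+A)F_b.\end{aligned} \tag{9}$$

The coefficients $A_u,A_b,A,C$ depend only on $(Q,B)$, and **all four are positive**. Since $K[g]=F_u^2+F_b^2$, we obtain

$$\begin{aligned}\partial_QK[g]&=4A_uF_u^2-4AF_uF_b,&\partial_Q\ln d&=2A_u,\\ \partial_BK[g]&=-4A_bF_b^2-4AF_uF_b,&\partial_B\ln d&=-2A_b.\end{aligned} \tag{10}$$

Besides $K_{uu}=x^2+y^2$ and $K_{bb}=z^2+w^2$, we use

$$W=\frac{K_{uu}}{d^2},\qquad K_N=\sigma_u^2+\sigma_b^2,\qquad m=x\sigma_u-y\sigma_b .$$

The identity $K_NK_{uu}=4d^2+m^2$ gives $K_N\ge4/W$. From Eq. (10),

$$\partial_QW=\frac{4(Axy-A_uy^2)}{d^2},\qquad \partial_BW=\frac{4(Axy+A_bx^2)}{d^2}. \tag{11}$$

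With $Y(t)=(2/\pi)\arctan t$, the boundary values derived in Appendix C are

$$\begin{aligned}B=0:&\quad x=w=1,\ \ z=0,\ \ y=Y(Q);\\ Q=0:&\quad x=1,\ \ y=0,\ \ 1-w<Y(B)/2<z;\\ Q\to\infty:&\quad d\to1,\ \ K_{bb}\to1;\\ B\to\infty:&\quad y,\sigma_u,m\to0,\ \ W,K_N\to2.\end{aligned} \tag{12}$$

**Theorem 2.** *The Luttinger matrix satisfies*

$$d<1,\qquad K_{bb}<1,\qquad 1<K_{uu}<W<2<K_N. \tag{13}$$

*Every cosine that conserves momentum and both particle numbers has scaling dimension greater than 2.*

*Proof.* By Eq. (10), $d$ and $K_{bb}$ increase strictly with $Q$. By Eq. (11), $W$ increases strictly with $B$. Each therefore lies below its limit in Eq. (12). The rest of Eq. (13) follows from $x>1$, $K_{uu}=Wd^2$ and $K_N\ge4/W$.

An allowed cosine has the form $\cos(2j\phi_u-2l\phi_b)$, with positive integers $j,l$ such that $jn_u=ln_b$. Since $K_{ub}=-(xz+yw)<0$, its dimension obeys

$$K[(j,-l)]\ge K[(1,-1)]=(x+z)^2+(y+w)^2 .$$

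For $g=(1,-1)$ we have $F_uF_b<0$, so the right-hand side increases with $Q$. At $Q=0$ it equals $(1+z)^2+w^2$. This exceeds 2 because $w>1-z>0$ there. ∎

Such commensurate cosines produce multimer liquids in mass-imbalanced mixtures [15]. Theorem 2 shows that they are irrelevant at every rational polarization of the present model. A sufficiently weak translation-invariant perturbation therefore cannot open a gap through them.

The sine-Gordon term of Ref. [6] is $\cos(2\phi_u-2\pi n_ur)$. Its exact dimension is $K_{uu}<2$. It is thus never irrelevant by power counting, and it drops out only because it oscillates.

### C. Pair correlation function

The FFLO operators have $\Delta N=(0,\pm1)$ and $J=(\pm1,0)$. Equation (5) gives

$$\mathcal P(r)\sim\frac{\cos(\pi n_ur)}{|r|^{\eta}},\qquad \eta=\frac{K_{uu}+W}2. \tag{14}$$

**Theorem 3.** *The exponent satisfies $1<\eta<2$ and increases strictly with each of $n_u/|c|$ and $n_b/|c|$. With $Y_1=Y(2\pi/|\gamma|)$,*

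$$1+Y\!\left(\frac{2\pi p}{|\gamma|}\right)^{2}<\eta<\frac12\left[1+Y_1^2+\frac1{(1-Y_1/2)^2}\right]. \tag{15}$$

*In particular, at each fixed $p$, $\eta$ decreases strictly from 2 to 1 as $|\gamma|$ goes from 0 to $\infty$.*

*Proof.* The bounds $1<\eta<2$ follow from Eq. (13). Equations (10) and (11) give

$$\begin{aligned}\partial_Q\eta&=2A_u\left(x^2-y^2/d^2\right)+2Axy\left(1+d^{-2}\right),\\ \partial_B\eta&=2A_b\left(x^2/d^2-y^2\right)+2Axy\left(1+d^{-2}\right).\end{aligned} \tag{16}$$

Since $2y^2<K_{uu}<2d^2$, we have $y<d<1<x$. Both derivatives are therefore positive, and Theorem 1 converts this into monotonicity in $\nu_u$ and $\nu_b$.

Let $S=Q+B$. Appendix B shows that $Q>2\pi p/|\gamma|$ and $S<2\pi/|\gamma|$. The lower bound then follows from $\eta(Q,B)>\eta(Q,0)=1+Y(Q)^2$.

Along a line of constant $S$, the coefficient $A$ cancels:

$$\begin{aligned}(\partial_Q-\partial_B)K_{uu}&=4A_ux^2+4A_by^2>0,\\ (\partial_Q-\partial_B)W&=-4(A_uy^2+A_bx^2)/d^2<0.\end{aligned} \tag{17}$$

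Hence $K_{uu}<K_{uu}(S,0)=1+Y(S)^2$ and $W<W(0,S)<[1-Y(S)/2]^{-2}$. This proves the upper bound. ∎

Because $\eta<2$, the pair susceptibility at wave number $\pi n_u$ diverges as $T^{\eta-2}$ throughout the phase. Because $\eta>1$, $\mathcal P(r)$ is integrable. The pair momentum distribution is then finite, with a cusp

$$\mathcal P(k)-\mathcal P(\pi n_u)\propto-|k-\pi n_u|^{\eta-1},\qquad 0<\eta-1<1. \tag{18}$$

Equation (18) rules out the negative exponent $-(1-p)/(2|\gamma|)$ reported in Ref. [12] and used for comparison in Ref. [6]. The discrepancy is a sign. The dressed charges of Ref. [12] itself are $x\simeq1$, $y,z=O(1/|\gamma|)$ and $w\simeq1-(1-p)/(2|\gamma|)$. Inserted in Eq. (14), they give $\eta-1\simeq+(1-p)/(2|\gamma|)$.

As a further check, at $Q=0$ we find $\eta=\frac12+1/K_\rho$, where $K_\rho=2w^2$ is the charge Luttinger parameter. This is the known value at the onset of polarization [4,11].

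### D. Dominance of FFLO pairing

We call an operator bosonic if it changes the total fermion number by an even amount, that is, if $\Delta N_u$ is even. This includes all charge and spin density waves, singlet and triplet pairs, and their higher composites.

**Theorem 4.** *Every bosonic scaling operator other than the identity and the FFLO operators has exponent $E>\eta$.*

*Proof.* Put $\tilde J=(\Delta N_b,-\Delta N_u)$. Then Eq. (5) reads $2E=K[J]+K[\tilde J]/d^2$. Completing the square,

$$K[(j,l)]=K_{uu}(j-\lambda l)^2+\frac{l^2}W,\qquad \lambda=\frac{xz+yw}{x^2+y^2}.$$

Here $0<\lambda<1$, because $xz<x^2/2$ and $yw<(1+y^2)/2<x^2/2+y^2$. Writing $K_\uparrow=K[(1,1)]$, we find for nonzero integer vectors

$$K[(j,l)]\ \begin{cases}=j^2K_{uu},&l=0,\\ \ge\min(K_{bb},K_\uparrow),&|l|=1,\\ \ge4/W>2>K_{uu},&|l|\ge2.\end{cases}$$

If $\Delta N_b$ is odd, both $J$ and $\tilde J$ have the form (odd, even). Then $E\ge\eta$, with equality only for the FFLO operators.

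If $\Delta N_b$ is even, both $J$ and $\tilde J$ are twice integer vectors. Unless both vanish, $E\ge2\min(1,K_{bb},K_\uparrow)$. All descendants have $E\ge2>\eta$.

Only the density waves at $2k_{F\uparrow}$ and $2k_{F\downarrow}$ remain, with exponents $2K_\uparrow$ and $2K_{bb}$. Direct substitution gives

$$2K_\uparrow-\eta=\frac{K_N-W}2+m,\qquad D\equiv2K_{bb}-\eta=\frac{K_N-W}2-m. \tag{19}$$

For $g=(1,1)$, Eq. (7) gives $F_u=x-z>0$ and $F_b=w-y>0$. Thus $K_\uparrow$ decreases with $B$ while $\eta$ increases. The difference $2K_\uparrow-\eta$ decreases strictly to its limit 0 as $B\to\infty$, so it is positive.

The inequality $D>0$ needs a quantitative estimate and is proved in Appendix D. ∎

Both differences in Eq. (19) vanish as $B\to\infty$. The theorem therefore cannot be strengthened by a margin that is uniform in the coupling.

## IV. Conclusion and outlook

We have established the main properties of the two-component TLL of the attractive Fermi gas for all couplings and all partial polarizations. This includes the intermediate region between the two regimes of Ref. [6]. The liquid is stable against all commensurate cosines. Its pair exponent sweeps the interval $(1,2)$ monotonically, and FFLO pairing is the leading bosonic correlation everywhere. For the continuum gas, the last statement turns the numerical conclusion of Ref. [10] into a proof and extends it to all bosonic operators.

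The inequalities are rigorous consequences of the integral equations. Their interpretation in terms of correlation functions rests on the standard input of Sec. II, which we have not derived from Eq. (1). Theorem 4 does not include single-fermion operators, which can decay more slowly than pairs and matter for coupled tubes [9,10].

For experiments on homogeneous tubes, the results predict a finite cusp at the FFLO momentum that sharpens steadily as the attraction increases. It would be interesting to know whether a similar sign pattern holds for the Hubbard chain and for gases with more than two components.

## Appendix

Appendix A establishes the signs of the solutions and of the resolvent. Appendix B derives the flow equations and completes Theorem 1. Appendix C gives the boundary values, and Appendix D proves $D>0$.

### A. Signs of the solutions

Write Eq. (2) as $f=g-TPf$, with $T=\begin{pmatrix}0&a\\a&a_2\end{pmatrix}$ and $P=\mathrm{diag}(P_u,P_b)$. For $f=Pf$,

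$$\langle f,(1+T)f\rangle=\|f_u+af_b\|^2+\|f_b\|^2 ,$$

which vanishes only if $f=0$. By the Fredholm alternative, Eq. (2) has a unique solution. It depends smoothly on $Q$ and $B$.

Introduce the positive kernels $s(k)=1/[4\cosh(\pi k/2)]$ and $R=a*s$. Their Fourier transforms are $1/(2\cosh\omega)$ and $1/(1+e^{2|\omega|})$. Each has integral $1/2$, and

$$s(1+a_2)=a,\qquad (1+a_2)^{-1}=1-R,\qquad R(k)\le R(0)=\frac{\ln2}{2\pi}<\frac18 .$$

Let $\bar P_\alpha=1-P_\alpha$. For bounded sources, Eq. (2) implies

$$f_b=g_b-ag_u+a\bar P_uf_u, \tag{A1}$$

$$f_u=g_u-sg_b+RP_uf_u+s\bar P_bf_b, \tag{A2}$$

$$f_b=(1-R)g_b-sP_uf_u+R\bar P_bf_b. \tag{A3}$$

To obtain (A1), apply $a$ to the first equation of (2) and eliminate $a_2P_bf_b$. For (A2), apply $s$ to the second and eliminate $aP_bf_b$. For (A3), add $a_2f_b$ to the second and apply $1-R$.

Substituting (A1) into (A2) gives

$$\begin{gathered}f_u=h+Mf_u,\qquad M=RP_u+s\bar P_ba\bar P_u,\\ h=g_u-sg_b+s\bar P_b(g_b-ag_u).\end{gathered} \tag{A4}$$

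The kernel of $M$ is nonnegative, and $M1\le RP_u1+R\bar P_u1=1/2$. Hence $f_u=\sum_{j\ge0}M^jh$ inherits the sign of $h$, and $\sup|f_u|\le2\sup|h|$. We apply this to three sources.

- For $g=(1,2)$, $h=s\bar P_b1>0$. So $\rho_u>0$, and (A1) gives $\rho_b>1$. Equation (2) then gives $\rho_u<1$ and $\rho_b<2$.
- For $g=(0,1)$, $h=-sP_b1$. So $-1<\xi^b_u<0$, and (A1) gives $0<\xi^b_b<1$.
- For $g=(1,0)$, $h=1-s\bar P_b1$. So $0<\xi^u_u<2$. By (A3), $\xi^u_b=-(1-R\bar P_b)^{-1}sP_u\xi^u_u<0$. Equation (A1) gives $\xi^u_b>-1$, and Eq. (2) gives $\xi^u_u>1$.

This proves Eq. (7).

The resolvent $G_{\alpha\beta}(k,k')$ is the solution of Eq. (2) with source $g_\alpha(k)=T_{\alpha\beta}(k-k')$. It obeys $G_{\alpha\beta}(k,k')=G_{\beta\alpha}(k',k)=G_{\alpha\beta}(-k,-k')$, and every solution is $f=g-GPg$.

For $\beta=b$ we have $g_b-ag_u=0$ and $h=s(\cdot-k')$. For $\beta=u$ we have $h=-sP_b\,a(\cdot-k')$. Together with (A1), this yields

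$$G_{uu}<0,\qquad G_{ub}>0,\qquad G_{bb}>0. \tag{A5}$$

We also need an estimate for $Q\le B$. Let $\kappa=\sup RP_u1\le\min(1/2,Q/4)$, and note that $\int_t^\infty s\le e^{-\pi t/2}/\pi$. Take the supremum of (A2) over $[-Q,Q]$, using $\rho_b<2$ and $\xi^u_b<0$. The result is

$$\sigma_u\le\frac{2\left[e^{-\pi(B-Q)/2}+e^{-\pi(B+Q)/2}\right]}{\pi(1-\kappa)},\qquad x\le\frac1{1-\kappa}. \tag{A6}$$

By convexity, $2^{-Q/2}\le1-Q/4$ on $[0,2]$. Therefore $(1-\kappa)^{-2}\le2^Q$ for all $Q$.

### B. Flow equations, Fermi points and velocities

Differentiate Eq. (2) with respect to $Q_\beta$. Separately, differentiate it with respect to $k$ and integrate by parts. With $f^{[g']}$ the solution for the source $g'$, we find

$$\partial_{Q_\beta}f_\alpha(k)=-G_{\alpha\beta}(k,Q_\beta)f_\beta(Q_\beta)-G_{\alpha\beta}(k,-Q_\beta)f_\beta(-Q_\beta), \tag{A7}$$

$$f'_\alpha(k)=f^{[g']}_\alpha(k)+\sum_\beta\big[G_{\alpha\beta}(k,Q_\beta)f_\beta(Q_\beta)-G_{\alpha\beta}(k,-Q_\beta)f_\beta(-Q_\beta)\big]. \tag{A8}$$

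For a constant source, $f$ is even and $f^{[g']}=0$. The chain rule applied to $F_\alpha=f_\alpha(Q_\alpha)$ then gives Eq. (9), with

$$\begin{aligned}A_u&=-G_{uu}(Q,-Q),&A_b&=G_{bb}(B,-B),\\ A&=G_{ub}(Q,-B),&C&=G_{ub}(Q,B).\end{aligned}$$

These are positive by (A5).

*Fermi points.* The formula $f=g-GPg$ and the symmetries of $G$ imply

$$\int_{-Q_\alpha}^{Q_\alpha}G_{\alpha\beta}(k,\pm Q_\beta)\,dk=\delta_{\alpha\beta}-Z_{\alpha\beta}. \tag{A9}$$

Equations (3), (A7) and (A9) give $\partial\nu_\alpha/\partial Q_\beta=Z_{\alpha\beta}\sigma_\beta$. This Jacobian has determinant $d\sigma_u\sigma_b>0$. All entries of its inverse are positive, because $Z^{-1}=d^{-1}\begin{pmatrix}w&y\\z&x\end{pmatrix}$.

Integrating $\rho_u=1-aP_b\rho_b$ over $[-Q,Q]$ gives $\nu_u>Q-\nu_b$. With the bounds on $\rho$, we have

$$\nu_u<Q<\nu_u+\nu_b,\qquad \nu_b/2<B<\nu_b .$$

Thus $(Q,B)\mapsto(\nu_u,\nu_b)$ is a proper local diffeomorphism of the open quadrant. It is a covering map, and it is bijective because the quadrant is simply connected. The same bounds give $Q>2\pi p/|\gamma|$ and $Q+B<\nu_u+2\nu_b=2\pi/|\gamma|$.

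*Velocities.* The dressed energies vanish at the Fermi points. Their derivatives with respect to the unscaled quasimomentum therefore equal $|c|e$, where $e$ is the odd solution of Eq. (2) with source $(k,2k)$. By definition [12], $v_\beta=|c|e_\beta(Q_\beta)/\sigma_\beta$.

For this source, $f^{[g']}=\rho$. Integrating (A8) over $[-Q_\alpha,Q_\alpha]$ and using (A9) gives $\sum_\beta Z_{\alpha\beta}e_\beta(Q_\beta)=\nu_\alpha$. Inverting $Z$ yields Eq. (8).

### C. Boundary values

The values at $B=0$ follow directly from Eq. (2).

At $Q=0$ we have $\xi^u=(1,0)$, and (A3) gives $\xi^b_b>1/2$. Hence

$$z=\int_{-B}^Ba\,\xi^b_b\,dk>\frac{Y(B)}2,\qquad 1-w=\int_{-B}^Ba_2(B-k)\,\xi^b_b\,dk<\frac{Y(B)}2 .$$

Let $Q\to\infty$ at fixed $B$. By Eqs. (2) and (A1), each of $x-1$, $z$ and $1-w$ is at most $2\int_{Q-B}^\infty a$, which tends to zero. So $d\to1$ and $K_{bb}\to1$.

Let $B\to\infty$ at fixed $Q$. Equation (A6) gives $\sigma_u\to0$, and (A3) gives $y\le4\int_{B-Q}^\infty s\to0$. By (A3), the function $\Phi(t)=\rho_b(B+t)$ satisfies

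$$\Phi(t)=1+\int_0^\infty R(t-t')\Phi(t')\,dt'+o(1)$$

uniformly in $t\ge0$. The integral operator has norm at most $1/2$. Hence $\sigma_b\to\sum_{j\ge0}2^{-j}q_j$, where $q_j$ is the probability that a random walk with step density $2R$ stays positive for $j$ steps.

For any symmetric continuous step distribution, the Sparre Andersen theorem [16] states that $\sum_jq_jt^j=(1-t)^{-1/2}$. Thus $\sigma_b\to\sqrt2$. It follows that $m\to0$, $K_N\to2$ and $W=4K_{uu}/(x\sigma_b+y\sigma_u)^2\to2$.

### D. The minority density wave

We prove $D>0$ along each line $Q+B=S$. Put

$$\tau=\tau(S)=\int_S^\infty a\,dk=\frac1\pi\arctan\frac1S .$$

At the end point $B=0$, Eq. (12) gives $D=1-Y(S)^2=4\tau(1-\tau)$. Equations (10) and (16) give

$$\begin{gathered}(\partial_Q-\partial_B)D=2A_b\Lambda_b-2A_u\Lambda_u,\\ \Lambda_u=x^2-4z^2-\frac{y^2}{d^2},\qquad \Lambda_b=4w^2+\frac{x^2}{d^2}-y^2 .\end{gathered} \tag{A10}$$

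**Step 1: $\Lambda_u>0$.** By Eqs. (9) and (10),

$$\partial_B(\sigma_u-y/d)=-C(\sigma_b-x/d)-A(\sigma_b+x/d).$$

Suppose $\sigma_u\le y/d$ at some point. Then $K_N>W$ forces $\sigma_b>x/d$, so the derivative is negative. The difference $\sigma_u-y/d$ would then be negative and decreasing for all larger $B$, which contradicts its limit 0. Hence $\sigma_u>y/d$, and

$$\Lambda_u=\sigma_u(x+2z)-y^2/d^2>\sigma_u^2-y^2/d^2>0 .$$

**Step 2: $\Lambda_b<16/3$.** Let $X=x^2/d^2$. Equation (13) gives $1<X<2-y^2$, so $\Lambda_b<6-2y^2$.

Also $1/X=(w-yz/x)^2\ge w^2-2yz$. Using $2yz\le y^2+z^2$ and $z^2<1-w^2$,

$$X-1=X(1-1/X)\le2(1-w^2+2yz)<4(1-w^2)+2y^2 .$$

So $\Lambda_b<5+y^2$. Adding twice this bound to the first gives $3\Lambda_b<16$.

**Step 3: a bound on $A_b$.** Equations (2) and (A5) give $G_{ub}(k,-B)<a(k+B)$. Then (A1) yields

$$A_b<I(Q,B)\equiv\int_{|k|>Q}a(k-B)\,a(k+B)\,dk .$$

The integral of $I$ along the whole line can be evaluated exactly. In the variables $t_{1,2}=k\pm B$, it is the weight, under $a(t_1)a(t_2)\,dt_1dt_2$, of the region $\{t_1>S,\ 0<t_1-t_2<2S\}$.

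This region, its image under $(t_1,t_2)\mapsto(-t_2,-t_1)$, and the triangle $-S<t_2<t_1<S$ tile the strip $0<t_1-t_2<2S$. The strip has weight $\int_0^{2S}a_2=(1-2\tau)/2$. The triangle has weight $(1-2\tau)^2/2$. Therefore

$$\int_0^SI(Q',S-Q')\,dQ'=\frac{\tau(1-2\tau)}2 .$$

Define $\Sigma=\int_0^QI(Q',S-Q')\,dQ'$. Integrating (A10) from $Q$ to $S$ and using Steps 1 and 2, we obtain

$$D>4\tau(1-\tau)-\frac{32}3\left[\frac{\tau(1-2\tau)}2-\Sigma\right]=\frac43\big[8\Sigma-\tau(1-5\tau)\big]. \tag{A11}$$

**Step 4: three regions.** Let $S_0=\cot(\pi/5)\approx1.376$, so that $\tau(S_0)=1/5$.

*(i) $S\le S_0$.* Here $\tau\ge1/5$, and (A11) gives $D>0$.

*(ii) $S>S_0$ and $Q\ge Q_1\equiv(S-1)/4$.* The Lorentzian obeys

$$a(t_1)a(t_2)=\frac{a(t_1)+a(t_2)}{\pi(2+t_1^2+t_2^2)}\le a_2(t_1+t_2)\,[a(t_1)+a(t_2)].$$

For $Q'\le Q_1$ and $B'=S-Q'$ we have $B'-Q'>S/2$. Also

$$\int_{S/2}^Sa\,dk=\frac1\pi\arctan\frac S{2+S^2}\le\frac1{2\sqrt2\,\pi}<\frac18 .$$

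Consequently,

$$\begin{aligned}I(Q',B')&=a_2(2B')-\int_{-Q'}^{Q'}a(B'-k)\,a(B'+k)\,dk\\ &\ge a_2(2B')\Big[1-2\int_{S/2}^Sa\,dk\Big]>\frac38\,a(B').\end{aligned}$$

Integrating over $0<Q'<Q_1$ and using the concavity of $\arctan$,

$$8\Sigma>\frac3\pi\arctan\frac{S-1}{3S^2+S+4}\ge\frac{3S(S-1)}{3S^2+S+4}\,\tau=\tau\left[1-\frac{4(S+1)}{3S^2+S+4}\right].$$

By (A11), it suffices to show $4(S+1)\le5\tau(3S^2+S+4)$. We have $\pi\tau\ge(1+S^2)^{-1/2}$ and $(S+1)\sqrt{1+S^2}\le S^2+S+1$. The claim thus follows from

$$(15-4\pi)S^2-(4\pi-5)S+(20-4\pi)>0 .$$

This holds because $(4\pi-5)^2<58$, while $4(15-4\pi)(20-4\pi)>72$.

*(iii) $S>S_0$ and $Q<Q_1$.* Here we use Eq. (19) directly. At $Q=0$, Eq. (A3) gives $A_b\ge R(2B)$, and Eq. (11) reads $\partial_B\ln W=4A_b$. Since $W\to2$,

$$\ln\frac2{W(0,S)}\ge2\int_{2S}^\infty R\,dk\ge\tau(2S)\ge\frac\tau2 .$$

The middle inequality holds because $R=s*a$, and shifting $a$ can only increase its weight outside $[-2S,2S]$. The last follows from the concavity of $\arctan$.

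By Eq. (17), $W\le2e^{-\tau/2}$ on the whole line. With $K_N\ge4/W$, Eq. (19) gives

$$D\ge\frac2W-\frac W2-m\ge2\sinh\frac\tau2-m\ge\tau-m .$$

In this region $B-Q>(S+1)/2$, so (A6) implies

$$m\le x\sigma_u\le\mu(S)\equiv\frac2\pi\,2^{(S-1)/4}\left[e^{-\pi(S+1)/4}+e^{-\pi S/2}\right].$$

At $S_0$ we have $\mu<\frac2\pi(1.07)(0.155+0.116)<0.19<\tau(S_0)$. For $S\ge S_0$,

$$(\ln\mu)'\le\frac{\ln2-\pi}4<-0.61,\qquad (\ln\tau)'\ge-\frac1{\sqrt{1+S^2}}\ge-\sin\frac\pi5>-0.59 .$$

Hence $\mu<\tau$ for all $S\ge S_0$, and $D>0$.

The three regions cover all $Q,B>0$. This completes the proof of Theorem 4. ∎

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981); T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[2] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Gaudin, Phys. Lett. A **24**, 55 (1967).

[3] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

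[4] K. Yang, Phys. Rev. B **63**, 140511(R) (2001).

[5] Y. Liao *et al.*, Nature **467**, 567 (2010).

[6] H.-Y. Cui, Y.-H. Yeh, A. Kafle, R. G. Hulet, H. Pu, T. Giamarchi, and X.-W. Guan, arXiv:2603.13958.

[7] H.-Y. Cui, Y.-C. Yu, A. Kafle, H. Pu, R. G. Hulet, T. Giamarchi, and X.-W. Guan, arXiv:2610.27823.

[8] H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991); K. Penc and J. Sólyom, Phys. Rev. B **47**, 6273 (1993).

[9] E. Zhao and W. V. Liu, Phys. Rev. A **78**, 063605 (2008).

[10] A. Lüscher, R. M. Noack, and A. M. Läuchli, Phys. Rev. A **78**, 013637 (2008).

[11] H. Frahm and T. Vekua, J. Stat. Mech. P01007 (2008); T. Vekua, S. I. Matveenko, and G. V. Shlyapnikov, arXiv:0807.4185.

[12] J. Y. Lee and X.-W. Guan, Nucl. Phys. B **853**, 125 (2011), arXiv:1105.3775. See Eqs. (14) and (19)–(29) for the CFT input, and Eqs. (37) and (49) for the strong-coupling results.

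[13] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966).

[14] M. Dugave, F. Göhmann, and K. K. Kozlowski, SIGMA **10**, 043 (2014).

[15] E. Burovski, G. Orso, and T. Jolicoeur, Phys. Rev. Lett. **103**, 215301 (2009); G. Roux, E. Burovski, and T. Jolicoeur, arXiv:1103.2941.

[16] E. Sparre Andersen, Math. Scand. **2**, 195 (1954).
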